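\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,mdframed,hyperref}
\mdfsetup{nobreak=true}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Zz{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\dd{\mathrm{d}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Imm{Im}
\DeclareMathOperator\Ree{Re}
\DeclareMathOperator\Span{span}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\supp{supp}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newenvironment{theorem}{\begin{mdframed}\begin{theo}}{\end{theo}\end{mdframed}}
\newtheorem{coro}[theo]{Corollary}
\newenvironment{corollary}{\begin{mdframed}\begin{coro}}{\end{coro}\end{mdframed}}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
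\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}

\title{Variance Cancellation for Local Functionals of Gaussian Fields and the Classification of Hyperuniform Nodal Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all stationary Gaussian fields $Y:\R^d\to\R^k$ with a level set whose volume in a large window has a variance of smaller order than the volume of the window. We assume only that the paths are $C^1$ and that $Y(0)$ is non-degenerate. Apart from negligible level sets, this happens exactly for the zero set of an explicit triangular family of fields, one coordinate of which is a single cosine. In particular it never happens when the covariance tends to zero. This removes the structural hypotheses from Gass's theorem on the positivity of the limiting variance, and extends a theorem of Lachi\`eze-Rey from the line to all dimensions, codimensions and levels. The proof rests on a criterion for general local functionals that uses all even chaoses at once. The second chaos is not enough: we show that it can cancel for a covariance in the Schwartz class. We also determine which linear combinations of the numbers of critical points of each index cancel, when the spectral measure is not singular.
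\end{abstract}

\tableofcontents

\section{Introduction and main results}
\subsection{A general framework}

Let $X:\R^d\to\R^n$ be a centered, stationary, measurable Gaussian field with continuous covariance
\[\Omega(v)=\E[X(v)X(0)^T]=\int_{\R^d}e^{i\xi\cdot v}\,\dd\mu(\xi).\]
We denote by $\eta$ the law of $X(0)$, by $W\subset\R^n$ its support, which may be a proper subspace, and by $\mathcal G$ the Gaussian Hilbert space spanned by $X$. For $f\in L^2(\eta)$, the Breuer--Major theorem \cite{BM83,Arc94} gives conditions under which integrals of $f(X)$ over large windows are asymptotically normal. It does not say whether the limiting variance is positive.

Gass \cite[Theorem 1.4]{Gas25} gave a spectral criterion for the positivity of a given even chaotic component. He applied it to the second and fourth components of nodal volumes, under hypotheses that make these components tractable. We use all even components together, and never have to compute one. For nodal volumes this leads to a complete answer, Theorem \ref{thm:main}, which is our main result.

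The following definition covers regular and singular functionals alike.

\begin{definition}\label{def:local}
A \emph{local functional} of $X$ is a signed random measure $Z$ on $\R^d$, measurable with respect to $X$, with the following property. There is an entire function $M$ on $W_\C=W+iW$, with $|M(z)|\le Ce^{C|z|^2}$, such that for all $G\in\mathcal G$ and all real $\phi\in L^1(\R^d)$,
\begin{equation}\label{eq:resp}
\E\left[Z(\phi)\,e^{G-\E[G^2]/2}\right]=\int_{\R^d}\phi(v)\,M\big(\E[GX(v)]\big)\,\dd v,
\end{equation}
the expectation being absolutely convergent. We call $M$ the \emph{response} of $Z$.
\end{definition}

By the Cameron--Martin formula, $M(x)$ is the mean density of $Z$ at a point where the field has been shifted by $x$. For example, if $f\in L^2(\eta)$, then $f(X(v))\dd v$ is a local functional with response $M(x)=\E[f(X(0)+x)]$.

A \emph{test function} is a real $\phi\in L^1\cap L^2(\R^d)$ with $\int\phi\neq0$. We put $\hat\phi(\xi)=\int\phi(v)e^{-i\xi\cdot v}\dd v$, and call $\phi$ \emph{regular} if $\gamma^+(\xi)=\sup_{|\zeta|\ge|\xi|}|\hat\phi(\zeta)|^2$ is integrable. The indicator of a ball is regular. Let
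\[Z_\lambda(\phi)=\lambda^{-d/2}Z\big(\phi(\cdot/\lambda)\big).\]
We say that $Z$ \emph{cancels} if $\liminf_{\lambda\to\infty}\Var Z_\lambda(\phi)=0$ for at least one test function. Infinite variances are allowed throughout. Cancellation is a weak form of hyperuniformity, so that excluding it gives a lower bound for every test function.

Write $\dd\mu=\Sigma\,\dd\nu$ with $\nu=\Tr\mu$. The matrix $\Sigma(\xi)$ is Hermitian positive semi-definite, and $\Sigma(-\xi)=\overline{\Sigma(\xi)}$. As in \cite{Gas25}, $\Imm(\mu)\subset W_\C$ is the smallest closed set containing the range of $\Sigma(\xi)$ for $\nu$-almost every $\xi$.

\begin{theorem}\label{thm:crit}
Assume that $Z$ cancels. Then for all $w_1,\dots,w_m\in\Imm(\mu)$,
\begin{equation}\label{eq:mean}
\frac1{(2\pi)^m}\int_{[0,2\pi]^m}M\Big(\sum_{j=1}^m\Ree(e^{i\theta_j}w_j)\Big)\dd\theta=M(0).
\end{equation}
If moreover $M$ has polynomial growth on $W$, then $\E[M(N)]=M(0)$ for every centered Gaussian vector $N$ whose covariance lies in the closed convex cone generated by the matrices $\Ree(ww^*)$, $w\in\Imm(\mu)$. This cone contains $\Omega(0)$.
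\end{theorem}

In words, the mean of a functional that cancels is unchanged when plane waves taken from the spectrum, with random phases and arbitrarily large amplitudes, are added to the field. The starting point of the proof is the positivity argument of \cite[Theorem 1.4]{Gas25}. The principle that a sensitive mean forces fluctuations also appears, with the level as parameter, in \cite{BMM22}.

For functionals of the derivatives of one real field we can go further, and use the odd chaoses as well. Let $\T^d=\R^d/2\pi\Zz^d$ and $j^mF=(\partial^\alpha F)_{|\alpha|\le m}$. A measure is \emph{non-singular} if its absolutely continuous part is not zero.

\begin{theorem}\label{thm:jet}
Let $X=j^mF$, where $F$ is a real centered stationary Gaussian field of class $C^m$ with non-singular spectral measure. For a real trigonometric polynomial $h$ on $\T^d$, let
\[P_h(t)=\int_{\T^d}\big(M(t\,j^mh(v))-M(0)\big)\dd v.\]
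\begin{itemize}
\item[(1)] If $Z$ cancels, then every $P_h$ is an odd polynomial.
\item[(2)] If $Z=f(X(v))\dd v$ with $f\in L^2(\eta)$ even, and $\Omega\in L^2$, then $Z$ cancels if and only if $P_h=0$ for all $h$, that is, if and only if $M$ is a null Lagrangian.
\end{itemize}
\end{theorem}

\subsection{Nodal volume of Gaussian fields}

Let $1\le k\le d$, and let $Y:\R^d\to\R^k$ be a centered stationary Gaussian field with covariance $r$. Our only standing assumption is that
\begin{center}\emph{$Y$ has $C^1$ paths and $Y(0)$ is non-degenerate.}\end{center}
For $u\in\R^k$, let $Z^u$ be the $(d-k)$-dimensional Hausdorff measure restricted to $\{Y=u\}$. It is a local functional of $X=(Y,\nabla Y)$, by Lemma \ref{lem:KR}.

For $d=k=1$, Lachi\`eze-Rey \cite{Lac22} proved that $Z^0$ never cancels, except for a cosine with random amplitude and phase. In higher dimension, positivity was obtained for planar curves in \cite{KL01}, and for critical points of isotropic fields in \cite{EL16,Nic17}. The most general results that we know are those of Gass. When $r$ and $\nabla^2r$ are square integrable, \cite[Theorem 1.7]{Gas25} gives a positive limiting variance for $Z^0$ under one of three hypotheses:
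\begin{itemize}
\item[(H1)] $(Y(0),\nabla Y(0))$ is standard Gaussian for suitable scalar products on $\R^d$ and $\R^k$;
\item[(H2)] one coordinate of $Y$ is independent of the others;
\item[(H3)] $Y$ is a gradient.
\end{itemize}
Without integrability, \cite{Gas25} treats isotropic real fields, their gradients, and a large part of the fields satisfying (H1). In \cite[Remark 1.2]{AGLS25}, the limiting variance is expected to be positive for a generic field. See also \cite[Section 3.2.2]{Lac25} for the search for hyperuniform Gaussian zeros.

It turns out that exceptions exist in every dimension and codimension, and that they can be listed.

\begin{definition}
The field $Y$ is a \emph{tower} if there are linearly independent $\xi_1,\dots,\xi_k\in\R^d$ and $A\in GL_k(\R)$ such that the coordinates $Y_1,\dots,Y_k$ of $AY$ are independent, and the spectral measure of $Y_j$ is carried by $\pm\xi_j+\Span(\xi_1,\dots,\xi_{j-1})$ for each $j$.
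\end{definition}

For $k=1$ a tower is a single plane wave. For $d=k=2$, an example is
\[Y_1=g\cos v_1+g'\sin v_1,\qquad Y_2=U(v_1)\cos v_2+U'(v_1)\sin v_2,\]
where $g,g'$ are standard Gaussian, $U,U'$ are copies of a stationary process, and all four are independent. Its zeros form equally spaced columns, each carrying a randomly shifted lattice. Such configurations are the stacked sliders of \cite{ZST15}.

\begin{theorem}\label{thm:main}
Let $u\in\R^k$ be such that $Z^u$ is not almost surely zero.
\begin{itemize}
\item If $u=0$ and $Y$ is a tower, then $\Var Z^0_\lambda(\phi)\to0$ for every regular test function.
\item In all other cases, for every test function,
\[\liminf_{\lambda\to\infty}\Var Z^u_\lambda(\phi)>0.\]
\end{itemize}
\end{theorem}

No integrability, isotropy or independence is assumed, and $\nabla Y(0)$ may be degenerate. The proof uses Theorem \ref{thm:crit} to let the added waves dominate the field. All non-degenerate finite sums of such waves must then have the same nodal intensity. We show that this forces the triangular structure, because $\pi\ne3$ and $\pi\neq2\sqrt2$.

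The spectral measure of a tower has an atom, so an ergodic field is never a tower. In the next statement, $Z^{u,(q)}_\lambda(\phi)$ is the $q$-th chaotic component.

\begin{corollary}\label{cor:clt}
\begin{itemize}
\item[(1)] If $r$ tends to zero at infinity, then $\liminf_{\lambda\to\infty}\Var Z^u_\lambda(\phi)>0$ for every $u\in\R^k$ and every test function.
\item[(2)] Assume that $\E[Z^u(B(0,1))^2]<\infty$, that $\Omega\in L^{q_0}$, and that $\Var Z^{u,(q)}_\lambda(\phi)\to0$ for $1\le q<q_0$. The last condition is automatic if $q_0=1$, or if $q_0=2$ and $u=0$. Then $\Var Z^u_\lambda(\phi)$ converges to a finite \textbf{positive} limit, and $Z^u_\lambda(\phi)$ satisfies the central limit theorem.
\end{itemize}
\end{corollary}

The case $q_0=2$, $u=0$ is \cite[Theorem 1.7]{Gas25} without (H1), (H2) or (H3). Indeed, $r,\nabla^2r\in L^2$ implies $\Omega\in L^2$. The moment condition is necessary for the variance in a ball to be finite; sufficient conditions for it are in \cite{AL23,GS24}. Point (1) shows that the constant $\gamma_2$ of \cite[Theorem 1.1]{AGLS25} is always positive.

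\subsection{Second chaos cancellation at short range}

Under (H1), (H2) or (H3), the positivity in \cite[Theorem 1.7]{Gas25} comes from the second chaos. In general, Berry's cancellation can occur even for rapidly decaying correlations, so Corollary \ref{cor:clt} cannot be proved in that way.

\begin{proposition}\label{prop:ex}
There is a smooth centered stationary Gaussian field $Y:\R^2\to\R^2$, with covariance in the Schwartz class and $(Y(0),\nabla Y(0))$ non-degenerate, such that $\Var Z^{0,(2)}_\lambda(\phi)\to0$ for every test function.
\end{proposition}

Our argument does not identify the first chaos that survives. We do not know whether its order is always at most four.

\subsection{Critical points of given index}

Let $F:\R^d\to\R$ be a centered stationary Gaussian field of class $C^2$, with $\nabla F(0)$ non-degenerate and spectral measure $\omega$. For $c=(c_0,\dots,c_d)\in\R^{d+1}$ and $\tau\in[-\infty,\infty)$, let $Z^{c,\tau}$ be the measure that gives mass $c_j$ to each critical point of index $j$ at which $F>\tau$.

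\begin{theorem}\label{thm:index}
\begin{itemize}
\item[(1)] Assume that $\bar c=2^{-d}\sum_j\binom djc_j\ne0$. Then $Z^{c,-\infty}$ cancels if and only if $\omega$ is carried by a set $\{0,\pm\xi_1,\dots,\pm\xi_d\}$.
\item[(2)] Assume that $\omega$ is non-singular and that $c\ne0$. If $Z^{c,\tau}$ cancels, then $\tau=-\infty$ and $c_j=(-1)^jc_0$ for all $j$.
\end{itemize}
\end{theorem}

Point (1) applies to local maxima, and to any other single index. For an integrable covariance, Aza\"is, Dalmao and Delmas \cite[Theorem 2.1]{ADD24} proved a joint central limit theorem for these counts, and showed that the alternating sum does cancel for $\tau=-\infty$. They proved non-degeneracy for finite $\tau$ when $F$ is isotropic with a spectral density that is positive near the origin. Point (2) removes these two assumptions, and shows that for $\tau=-\infty$ their limiting covariance matrix has rank exactly $d$.

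\section{Wiener chaos expansion and spectral measure}

In this section $Z$ is a local functional with response $M$. Positive constants $c,C$ may change from line to line.

\subsection{Chaotic expansion of a local functional}

Let $f_q=D^qM(0)$. It is a real symmetric $q$-linear form on $W$, which we extend to $\R^n$ by orthogonal projection and to $\C^n$ by multilinearity. With Wick products, we define
\[Z^{(q)}(\phi)=\frac1{q!}\int\phi(v)\,\langle f_q,{:}X(v)^{\otimes q}{:}\rangle\,\dd v.\]
For Hermitian matrices $\Theta_j$, let $Q_q(\Theta_1,\dots,\Theta_q)=\langle f_q,(\Theta_1\otimes\dots\otimes\Theta_q)f_q\rangle$. This form is multilinear and non-negative on positive semi-definite matrices, and
\begin{equation}\label{eq:rank1}
Q_q(w_1w_1^*,\dots,w_qw_q^*)=|f_q(w_1,\dots,w_q)|^2.
\end{equation}
The stationary field integrated in $Z^{(q)}$ has covariance $C_q(v)=\frac1{q!}\langle f_q,\Omega(v)^{\otimes q}f_q\rangle$. Its spectral measure $S_q$ is therefore the image of
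\[\frac1{q!}Q_q\big(\Sigma(\xi_1),\dots,\Sigma(\xi_q)\big)\,\dd\nu(\xi_1)\cdots\dd\nu(\xi_q)\]
under $(\xi_1,\dots,\xi_q)\mapsto\xi_1+\dots+\xi_q$, as in \cite[Theorem 1.1]{Gas25}. Let $S=\sum_{q\ge1}S_q$, a symmetric positive measure.

\begin{lemma}\label{lem:var}
For real $\phi\in L^1$, one has $\Var Z(\phi)=\int|\hat\phi|^2\dd S\in[0,\infty]$. If this is finite, then $Z(\phi)=\sum_{q\geq0}Z^{(q)}(\phi)$ is the chaotic expansion of $Z(\phi)$. If $Z$ cancels, then
\begin{equation}\label{eq:ball}
\liminf_{\varepsilon\to0}\varepsilon^{-d}S(B(0,\varepsilon))=0.
\end{equation}
\end{lemma}
\begin{proof}
We have $\Var Z^{(q)}(\phi)=\int|\hat\phi|^2\dd S_q$ for $q\ge1$. With the bounded function $h(v)=\E[GX(v)]$,
\[\E\left[Z^{(q)}(\phi)e^{G-\E[G^2]/2}\right]=\frac1{q!}\int\phi(v)f_q(h(v),\dots,h(v))\,\dd v.\]
If $Z(\phi)\in L^2$, replace $G$ by $tG$ in \eqref{eq:resp} and compare powers of $t$. Since the variables $e^G$ are total in $L^2$, the $q$-th component of $Z(\phi)$ is $Z^{(q)}(\phi)$.

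Conversely, if $\int|\hat\phi|^2\dd S<\infty$, the series converges in $L^2$, and its difference with $Z(\phi)$ integrates to zero against every $e^G$. By injectivity of the Laplace transform, this difference has zero conditional expectation given any finite subset of $\mathcal G$. It vanishes by martingale convergence.

Finally, $\hat\phi(0)\neq0$ for a test function, so
\[\Var Z_\lambda(\phi)=\lambda^d\int|\hat\phi(\lambda\xi)|^2\dd S(\xi)\ge c\lambda^dS(B(0,c/\lambda)).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:tb}
Assume that $\E[|Z|(B(0,1))^2]<\infty$. Then $\sup_\zeta S(B(\zeta,1))<\infty$. If moreover $S$ vanishes near the origin, then $\Var Z_\lambda(\phi)\to0$ for every regular test function.
\end{lemma}
\begin{proof}
Let $B=B(0,1)$. Applying Lemma \ref{lem:var} to $\one_B(v)\cos(\zeta\cdot v)$ and $\one_B(v)\sin(\zeta\cdot v)$, we get
\[\int|\hat\one_B(\xi-\zeta)|^2\dd S(\xi)\le\E[|Z|(B)^2].\]
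As $|\hat\one_B|\ge c$ on $B$, the first claim follows. Suppose that $S(B(0,\varepsilon))=0$, with $\varepsilon\le1$. If $|\xi|\ge\varepsilon$ and $\zeta\in B(\xi,\varepsilon/2)$, then $|\hat\phi(\lambda\xi)|^2\le\gamma^+(\lambda\zeta/2)$. Averaging over $\zeta$ and using the first claim,
\[\Var Z_\lambda(\phi)\le C\lambda^d\int_{|\zeta|\ge\varepsilon/2}\gamma^+(\lambda\zeta/2)\,\dd\zeta\longrightarrow0.\qedhere\]
\end{proof}

\subsection{Modes of the field}

Let $\Gamma$ be the support of the image of $\nu$ under $\xi\mapsto(\xi,\Sigma(\xi))$. A \emph{mode} of $X$ is a pair $(\xi,w)$ such that $w$ is in the range of $\Theta$ for some $(\xi,\Theta)\in\Gamma$. We call $\xi$ its frequency and $w$ its amplitude.

Almost every $(\xi,\Sigma(\xi))$ belongs to $\Gamma$, and every point of $\Gamma$ is a limit of such points with $\xi$ outside any prescribed null set. Hence $\Imm(\mu)$ is the closure of the set of amplitudes.

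The next lemma is a variant of the first point of \cite[Theorem 1.4]{Gas25} that involves $\mu$ alone, and not its convolution powers.

\begin{lemma}\label{lem:diag}
If $Z$ cancels, then $f_{2p}(w_1,\bar w_1,\dots,w_p,\bar w_p)=0$ for all $p\ge1$ and all $w_1,\dots,w_p\in\Imm(\mu)$.
\end{lemma}
\begin{proof}
Suppose not. By continuity we may assume that $w_j$ is in the range of $\Theta_j$, with $(\xi_j,\Theta_j)\in\Gamma$. Then $\Theta_j\ge c\,w_jw_j^*$, so $Q_{2p}(\Theta_1,\bar\Theta_1,\dots,\Theta_p,\bar\Theta_p)>0$ by \eqref{eq:rank1}. By continuity of $Q_{2p}$ and the definition of $\Gamma$, there are bounded sets $E_j$ with $\nu(E_j)>0$ such that
\[Q_{2p}\big(\Sigma(\zeta_1),\Sigma(-\zeta_1'),\dots,\Sigma(\zeta_p),\Sigma(-\zeta_p')\big)\ge c\qquad\text{for all }\zeta_j,\zeta_j'\in E_j.\]
Let $\varrho=\nu|_{E_1}*\dots*\nu|_{E_p}$, a non-zero measure with bounded support. For $\varepsilon\le1$, partition this support into at most $C\varepsilon^{-d}$ sets $K_i$ of diameter less than $\varepsilon$. By the symmetry of $\nu$ and the Cauchy--Schwarz inequality,
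\[S_{2p}(B(0,\varepsilon))\ge c\,(\varrho\otimes\varrho)\{|\zeta-\zeta'|<\varepsilon\}\ge c\sum_i\varrho(K_i)^2\ge c\,\varepsilon^d.\]
This contradicts \eqref{eq:ball}.
\end{proof}

\subsection{Asymptotic normality}

The following is a version of the Breuer--Major theorem and of \cite[Theorem 1.5]{Gas25}. We include a proof because $X(0)$ may be degenerate.

\begin{lemma}\label{lem:BM}
Assume that $\E[|Z|(B(0,1))^2]<\infty$ and $\Omega\in L^{q_0}$. For $q\ge q_0$, the measure $S_q$ has a continuous density $s_q$, and $\sigma^2=(2\pi)^d\sum_{q\ge q_0}s_q(0)$ is finite. For $\phi\in L^1\cap L^2$, the variable $\sum_{q\ge q_0}Z^{(q)}_\lambda(\phi)$ converges in law, together with its variance, to $\mathcal N(0,\sigma^2\|\phi\|_2^2)$.
\end{lemma}
\begin{proof}
Cauchy's estimates on polydiscs of radius $\sqrt q$ give $\|f_q\|^2\le C^qq!$, so that $|C_q(v)|\le(C\|\Omega(v)\|)^q$. Thus $s_q=(2\pi)^{-d}\hat C_q$ is continuous for $q\ge q_0$. Being uniformly continuous and in $L^{q_0}$, $\Omega$ tends to zero. Hence there is $\chi\in C_c^\infty$ with $\sum_{q\ge q_0}\|(1-\chi)C_q\|_1<\infty$. Moreover
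\[|\widehat{\chi C_q}(\xi)|\le C\int(1+|\xi-\zeta|)^{-d-1}\dd S_q(\zeta).\]
By Lemma \ref{lem:tb}, $\sum_{q\ge q_0}s_q$ is bounded and converges uniformly near $0$. For $q_1\ge q_0$, we deduce
\[\Var\sum_{q\ge q_1}Z^{(q)}_\lambda(\phi)=\int|\hat\phi(\xi)|^2\sum_{q\ge q_1}s_q(\xi/\lambda)\,\dd\xi\longrightarrow(2\pi)^d\|\phi\|_2^2\sum_{q\ge q_1}s_q(0),\]
and these variances are at most $C\|\phi\|_2^2$.

It therefore suffices to treat finitely many chaoses and a bounded $\phi$ with compact support. By the fourth moment theorem and its multivariate form \cite[Theorems 5.2.7 and 6.2.3]{NP12}, we only need the contractions of order $1\le l<q$ of the kernel of $Z_\lambda^{(q)}(\phi)$ to tend to zero. Their squared norms are at most
\[C\lambda^{-2d}\int_{B(0,C\lambda)^4}\|\Omega(v_1-v_2)\|^l\|\Omega(v_3-v_4)\|^l\|\Omega(v_1-v_3)\|^{q-l}\|\Omega(v_2-v_4)\|^{q-l}\,\dd v.\]
Integrating first in $v_1$ with H\"older's inequality bounds this by
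\[C\lambda^{-d}\int_{B(0,2C\lambda)}\|\Omega\|^l\int_{B(0,2C\lambda)}\|\Omega\|^{q-l}.\]
This tends to zero, since $\Omega\in L^q$ implies $\int_{B(0,\lambda)}\|\Omega\|^l=o(\lambda^{d(1-l/q)})$ for $1\le l<q$.
\end{proof}

\section{Kac--Rice formula and plane waves}

\subsection{The response of the nodal measure}

For a $k\times d$ matrix $D$, let $J(D)=\sqrt{\det DD^T}$, the norm of the exterior product of its rows. We use the following result of Armentano, Aza\"is and Le\'on \cite[Section 2]{AAL23}. Let $Y$ be a Gaussian field, not necessarily centered, with $C^1$ paths and $Y(v)$ non-degenerate for all $v$. Then for every $u$ and every Borel set $B$,
\begin{equation}\label{eq:KR}
\E[Z^u(B)]=\int_Bp_{Y(v)}(u)\,\E[J(\nabla Y(v))\mid Y(v)=u]\,\dd v,
\end{equation}
where $p_{Y(v)}$ is the density of $Y(v)$. If $k=d$, then almost surely $J(\nabla Y)\neq0$ on $\{Y=u\}$.

For a stationary field, we denote the integrand in \eqref{eq:KR} by $I_u(Y)$. By Gaussian regression, it is a continuous function of $u$ and of the covariance of $(Y(0),\nabla Y(0))$, as long as $Y(0)$ is non-degenerate. Also $I_u(tY)=I_{u/t}(Y)$ for $t>0$.

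\begin{lemma}\label{lem:KR}
Let $X$ be a stationary Gaussian field with continuous paths, having $Y$ and $\nabla Y$ among its coordinates, and write $x=(y,D,\dots)\in W$. Let $g$ be a bounded Borel function on $W$, with $g=1$ if $k<d$. Then $g(X(v))\,\dd Z^u(v)$ is a local functional, with response
\begin{equation}\label{eq:M}
M(x)=p_{Y(0)}(u-y)\,\E\big[g(X(0)+x)\,J(\nabla Y(0)+D)\ \big|\ Y(0)=u-y\big].
\end{equation}
On $W$, one has $|M(x)|\le Ce^{-c|y|^2}(1+|D|)^k$.
\end{lemma}
\begin{proof}
Let $\rho$ be the density of $\eta$ on $W$, and $W_u=\{(y,D,\dots)\in W:y=u\}$. With a suitably normalized Lebesgue measure on $W_u$, and $J$ viewed as a function on $W$,
\begin{equation}\label{eq:fiber}
M(x)=\int_{W_u}g(z)J(z)\rho(z-x)\,\dd z.
\end{equation}
So $M$ is entire, with the required growth. The bound on $W$ follows from Gaussian regression.

Under the probability with density $e^{G-\E[G^2]/2}$, the field $X$ is Gaussian, with the same covariance and with mean $\E[GX(v)]$. For $g=1$, \eqref{eq:resp} is thus \eqref{eq:KR} under this probability.

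Let now $k=d$, let $g:W\to[0,1]$ be continuous, and let $\phi\ge0$ be continuous with compact support. Let $\delta_\varepsilon$ be the normalized indicator of $B(0,\varepsilon)$. As the solutions of $Y=u$ are non-degenerate,
\[\sum_{Y(v)=u}\phi(v)g(X(v))\le\liminf_{\varepsilon\to0}\int\phi\,g(X)J(\nabla Y)\,\delta_\varepsilon(Y-u)\,\dd v.\]
Fatou's lemma gives ``$\le$'' in \eqref{eq:resp}, for $g$ and for $1-g$. The sum of these two inequalities is an equality, so both are equalities. The two sides of \eqref{eq:resp} are integrals of $\phi\otimes g$ against locally finite measures on $\R^d\times W$. These measures therefore coincide, which proves the general case.
\end{proof}

Take $X=(Y,\nabla Y)$, and let $\psi$ be the spectral measure of $Y$. Then $\mu=P\psi P^*$, where $P(\xi)a=(a,ia\xi^T)$. Since $P$ is continuous and injective,
\begin{equation}\label{eq:modes}
(a,ia\xi^T)\in\Imm(\mu)\subset W_\C\qquad\text{for every mode $(\xi,a)$ of $Y$.}
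\end{equation}

\begin{lemma}\label{lem:pos}
If $r$ tends to zero at infinity, then $I_u(Y)>0$ for all $u$.
\end{lemma}
\begin{proof}
The measure $\Tr\psi$ charges no affine hyperplane, because the mass of $\{\xi\cdot e=s\}$ is the limit of $\frac1{2L}\int_{-L}^Le^{-ist}\Tr r(te)\,\dd t$. Let $E=\{D:(0,D)\in W_\C\}$. It suffices to find a matrix of rank $k$ in $E$. Indeed, some $k\times k$ minor is then a non-zero homogeneous polynomial on $W_0$, hence a non-zero polynomial on its translate $W_u$, and \eqref{eq:fiber} applies.

Among the matrices of $E$ whose column space is spanned by amplitudes of modes of $Y$, choose $D$ of maximal rank $j$. Let $U\subset\C^k$ be its column space and $R\subset\C^d$ its row space, and suppose that $j<k$. As $Y(0)$ is non-degenerate, the frequencies of the modes with amplitude outside $U$ contain a set of positive measure. They thus lie in no proper affine subspace of $\C^d$. Since $k\le d$, we can successively choose $k-j+1$ such modes whose frequencies are affinely independent modulo $R$.

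Their amplitudes are linearly dependent modulo $U$. Keeping a minimal dependent subfamily and rescaling, we obtain modes $(\xi_i,a_i)_{0\le i\le\ell}$, with $\ell\ge1$, such that $\sum a_i\in U$ and $a_1,\dots,a_\ell$ are independent modulo $U$. Choose modes $(\zeta_m,b_m)$ with $b_m\in U$ and $\sum a_i+\sum b_m=0$. By \eqref{eq:modes}, $E$ contains
\[D'=\sum_{i=0}^\ell a_i\xi_i^T+\sum_mb_m\zeta_m^T=\sum_{i=1}^\ell a_i(\xi_i-\xi_0)^T+\sum_mb_m(\zeta_m-\xi_0)^T.\]
The vectors $\xi_i-\xi_0$ are independent modulo $R$. So for small $\varepsilon\ne0$, the column space of $D+\varepsilon D'$ is $U\oplus\Span(a_1,\dots,a_\ell)$. This contradicts maximality.
\end{proof}

\subsection{Finite sums of plane waves}

From now on, $g_j,g_j'$ are independent standard Gaussian variables, and $\kappa=\E|g_1|=\sqrt{2/\pi}$.

\begin{lemma}\label{lem:gauss}
\begin{itemize}
\item[(a)] If $e,e'$ are unit vectors and $\E|g_1e+g_2e'|=\kappa\sqrt2$, then $e'=\pm e$.
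\item[(b)] For any choice of signs, $\E|\pm g_1g_2\pm g_0g_2\pm g_0g_1|=2/\sqrt3$.
\item[(c)] $\E|g_1g_2+g_3g_4|=1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) With $2\theta=1+\langle e,e'\rangle$, the expectation equals $\sqrt2\,\E\sqrt{\theta g_1^2+(1-\theta)g_2^2}$. By strict concavity of the square root, it exceeds $\kappa\sqrt2$ unless $\theta\in\{0,1\}$.

(b) Changing the signs of the $g_j$, we may assume that all signs are equal. The form has eigenvalues $1,-\frac12,-\frac12$, up to sign. So it has the law of $\pm(g_0^2-\mathcal E)$, where $\mathcal E$ is an independent standard exponential variable. This is centered, hence its absolute mean is $2\E(\mathcal E-g_0^2)_+=2\E[e^{-g_0^2}]=2/\sqrt3$.

(c) Conditioning on $g_2,g_4$ gives $\kappa\,\E\sqrt{g_2^2+g_4^2}=1$.
\end{proof}

Let $\mathcal M\subset\R^d\times(\R^k\setminus\{0\})$. A \emph{wave sum on $\mathcal M$} is a field
\[T(v)=\sum_{j=1}^mt_ja_j\big(g_j'\cos(\xi_j\cdot v)+g_j\sin(\xi_j\cdot v)\big),\qquad(\xi_j,a_j)\in\mathcal M,\quad t_j>0,\]
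such that the $a_j$ span $\R^k$. Its law is unchanged if $\xi_j$ is replaced by $-\xi_j$. The vectors $T(0)=\sum t_jg_j'a_j$ and $\nabla T(0)=\sum t_jg_ja_j\xi_j^T$ are independent. For a set $B$ of $k$ indices, write
\[t_B=\prod_{j\in B}t_j,\qquad g_B=\prod_{j\in B}g_j,\qquad a_B=\det(a_j)_{j\in B},\qquad\xi_B=\bigwedge_{j\in B}\xi_j.\]
The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
I_0(T)=(2\pi)^{-k/2}\,\frac{\E\big|\sum_Bt_Ba_Bg_B\,\xi_B\big|}{\big(\sum_Bt_B^2a_B^2\big)^{1/2}}.
\end{equation}

The next lemma is the core of the classification.

\begin{lemma}\label{lem:rigid}
Assume that the amplitudes of $\mathcal M$ span $\R^k$, and that $I_0(T)$ takes the same positive value for all wave sums on $\mathcal M$. Then there are $(\xi_j,a_j)\in\mathcal M$, $1\le j\le k$, with $(\xi_j)$ and $(a_j)$ linearly independent, such that every $(\xi,a)\in\mathcal M$ satisfies, for some $j$,
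\[a\in\R a_j\quad\text{and}\quad\xi\in\pm\xi_j+\Span(\xi_1,\dots,\xi_{j-1}).\]
\end{lemma}
\begin{proof}
By \eqref{eq:CB}, there is $L>0$ such that for all wave sums,
\begin{equation}\label{eq:star}
\E\Big|\sum_Bt_Ba_Bg_B\,\xi_B\Big|=L\kappa^k\Big(\sum_Bt_B^2a_B^2\Big)^{1/2}.
\end{equation}
Sums of $k$ waves show that $|\xi_B|=L$ whenever $a_B\ne0$. Fix $(\xi_j,a_j)\in\mathcal M$, $1\le j\le k$, such that $(a_j)$ is a basis. Then $(\xi_j)$ is linearly independent.

\medskip\noindent\emph{Step 1: the amplitudes lie on $k$ lines.}
Let $(\xi_0,a_0)\in\mathcal M$. Put $B_j=\{0,\dots,k\}\setminus\{j\}$ and $K=\{j:a_{B_j}\ne0\}$. So $K$ consists of $0$ and of the indices of the non-zero coordinates of $a_0$ in the basis. For $j\in K$, let $e_j=\operatorname{sign}(a_{B_j})\xi_{B_j}/L$, a unit vector. Apply \eqref{eq:star} to these $k+1$ waves, with $t_j=|a_{B_j}|/s_j$ for $j\in K$, and divide by $L\prod_it_i$. We get
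\[\E\Big|\sum_{j\in K}s_j\,e_j\prod_{i\ne j}g_i\Big|=\kappa^k|s|\]
for $s\in(0,\infty)^K$, and by continuity for $s\in[0,\infty)^K$.

Taking for $s$ the indicator of $\{0,j\}$ gives $\E|g_je_0+g_0e_j|=\kappa\sqrt2$. By Lemma \ref{lem:gauss}(a), $e_j=\pm e_0$ for all $j\in K$. If $K$ had three elements, their indicator and Lemma \ref{lem:gauss}(b) would give $2/\sqrt3=\kappa^2\sqrt3$, that is, $\pi=3$. Hence $K=\{0,j\}$ for some $j$, and $a_0\in\R a_j$. The relation $\xi_{B_j}=\pm\xi_{B_0}$ then yields
\begin{equation}\label{eq:row}
\xi_0\in\pm\xi_j+\Span(\xi_i:1\le i\le k,\ i\ne j).
\end{equation}

\medskip\noindent\emph{Step 2: the frequencies are triangular.}
For distinct $i,j\in\{1,\dots,k\}$, draw an arrow $j\to i$ if there is $(\xi,a)\in\mathcal M$ with $a\in\R a_j$ such that $\xi$ has a non-zero coordinate along $\xi_i$. If this graph has no directed cycle, we can relabel so that $j\to i$ implies $i<j$, and the lemma follows from \eqref{eq:row}.

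Otherwise, label a shortest cycle $1\to2\to\dots\to\ell\to1$, with $\ell\ge2$. By minimality, there is no other arrow between these vertices. So for $j\le\ell$ there is, up to sign, a frequency $\xi_j'$ with amplitude in $\R a_j$ such that
\[\xi_j'\equiv\xi_j+n_j\xi_{j+1\ (\mathrm{mod}\ \ell)}\quad\text{modulo }\Span(\xi_{\ell+1},\dots,\xi_k),\qquad n_j\ne0.\]
With $n=(-1)^{\ell-1}\prod_jn_j\ne0$, we have for all real $x_j,x_j'$
\[\bigwedge_{j\le\ell}(x_j\xi_j+x_j'\xi_j')\wedge\bigwedge_{j>\ell}\xi_j=\Big(\prod_{j\le\ell}(x_j+x_j')+n\prod_{j\le\ell}x_j'\Big)\,\xi_1\wedge\dots\wedge\xi_k.\]
For $x_j=0$ and $x_j'=1$, the left-hand side has norm $L$. Thus $|1+n|=1$, and $n=-2$.

Now apply \eqref{eq:star} to the $k+2$ waves with frequencies $\xi_1,\xi_2,\xi_1',\dots,\xi_\ell',\xi_{\ell+1},\dots,\xi_k$. Choose the weights and signs so that each wave of index $j$ has amplitude exactly $a_j$. Four sets $B$ contribute, and we obtain
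\[\E\big|(g_1+g_1')(g_2+g_2')-2g_1'g_2'\big|=2\kappa^2.\]
The left-hand side is $\E|g_1(g_2+g_2')+g_1'(g_2-g_2')|$, which equals $\sqrt2$ by Lemma \ref{lem:gauss}(c). This gives $\pi=2\sqrt2$, a contradiction.
\end{proof}

\subsection{The nodal measure of a tower}

\begin{lemma}\label{lem:tower}
If $Y$ is a tower, then $\Var Z^0_\lambda(\phi)\to0$ for every regular test function.
\end{lemma}
\begin{proof}
Use the coordinates $x_j=\xi_j\cdot v$ for $j\le k$, together with the orthogonal projection $x''$ of $v$ on $\Span(\xi_1,\dots,\xi_k)^\perp$. Write $x_{<j}=(x_1,\dots,x_{j-1})$. The form of the spectral measure implies that $Y_j$ depends only on $(x_{<j},x_j)$, and that
\[Y_j(x_{<j},x_j)=Y_j(x_{<j},0)\cos x_j+Y_j(x_{<j},\pi/2)\sin x_j.\]
This holds in $L^2$ at each point, hence almost surely everywhere.

Suppose that the common zeros of $Y_1,\dots,Y_{j-1}$ form a countable set of points $x_{<j}$. By independence, almost surely $Y_j(x_{<j},0)\ne0$ at all of them. Above each one, the zeros of $Y_j$ then form a translate of $\pi\Zz$. By induction, $Z^0$ is a constant multiple of $\sum_{x\in\Lambda}\delta_x\otimes\dd x''$, where
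\[\Lambda=\{x\in\R^k:\ x_j\in\theta_j(x_{<j})+\pi\Zz\ \text{ for }1\le j\le k\}\]
for some random phases $\theta_j$. In particular, $Z^0(B(0,1))$ is bounded.

Let $\varphi$ be a real Schwartz function with $\hat\varphi(0)\neq0$ and $\hat\varphi$ supported in a small ball around the origin. Integrate it in $x''$, then apply the Poisson summation formula in $x_k,x_{k-1},\dots,x_1$, in this order. Each sum equals $1/\pi$ times the corresponding integral, whatever the phase. So $Z^0(\varphi)$ is deterministic. By Lemma \ref{lem:var}, $S$ vanishes near the origin, and Lemma \ref{lem:tb} concludes.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proofs of the general theorems}

\subsubsection{Proof of Theorem \ref{thm:crit}}

The Taylor series $M(x)=\sum_qf_q(x,\dots,x)/q!$ converges uniformly on compact sets. Substitute $x=\frac12\sum_j(e^{i\theta_j}w_j+e^{-i\theta_j}\bar w_j)$, expand, and integrate over $\theta$. Only the terms in which each $w_j$ occurs as often as $\bar w_j$ remain. By Lemma \ref{lem:diag}, they vanish for $q\ge1$. This proves \eqref{eq:mean}.

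The vector $N=\sum_j\Ree((g_j'-ig_j)w_j)$ has covariance $\sum_j\Ree(w_jw_j^*)$. The set $\Imm(\mu)$ is stable under multiplication by scalars. So conditioning on the moduli $|g_j'-ig_j|$ and using \eqref{eq:mean} gives $\E[M(N)]=M(0)$. By polynomial growth, $\E[M(N)]$ is continuous in the covariance, and the identity extends to the closed cone. Finally $\Omega(0)=\int\Ree\Sigma\,\dd\nu$, and $\Sigma(\xi)$ is a sum of matrices $ww^*$ with $w$ in its range.\qed

\subsubsection{Proof of Theorem \ref{thm:jet}}

Let $\omega$ be the spectral measure of $F$, and $P(\xi)=((i\xi)^\alpha)_{|\alpha|\le m}$, so that $\mu=PP^*\omega$. We have $\omega\ge c\one_A\dd\xi$ for some bounded symmetric set $A$ of positive Lebesgue measure. In particular $X(0)$ is non-degenerate. By \eqref{eq:rank1}, $S_q$ is the image of $|K_q|^2\omega^{\otimes q}/q!$ under the sum map, where
\[K_q(\xi_1,\dots,\xi_q)=f_q(P(\xi_1),\dots,P(\xi_q))\]
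is a polynomial. Let $H_q=\{\xi_1+\dots+\xi_q=0\}$. Integrals of such polynomials over $H_q$ are also used in \cite{Gas25,ADD24}. For $h=\sum_\xi h_\xi e^{i\xi\cdot v}$,
\begin{equation}\label{eq:Ph}
P_h(t)=(2\pi)^d\sum_{q\ge1}\frac{t^q}{q!}\sum_{H_q\cap(\Zz^d)^q}K_q(\xi_1,\dots,\xi_q)\,h_{\xi_1}\cdots h_{\xi_q}.
\end{equation}

(1) For $q\ge2$, the image of $|K_q|^2\one_{A^q}$ under the sum map is a linear combination of convolutions of bounded functions with compact support. It therefore has a continuous density, whose value at $0$ is a positive multiple of $\int_{H_q\cap A^q}|K_q|^2$. By \eqref{eq:ball}, this integral vanishes.

The measure of $H_q\cap A^q$ in $H_q$ is proportional to $\one_A^{*q}(0)$. Now $\one_A*\one_A>0$ on some ball $B(0,\delta)$, so $\one_A^{*2p}>0$ on $B(0,p\delta)$. Hence $\one_A^{*q}(0)>0$ for all even $q$. The same holds for all large odd $q$, since $\one_A^{*(2p+1)}(0)=\int_A\one_A^{*2p}$. For these $q$, the polynomial $K_q$ vanishes on a subset of $H_q$ of positive measure, hence on $H_q$. By \eqref{eq:Ph}, $P_h$ is an odd polynomial.

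(2) Here $M$ is even, so cancellation implies $P_h=0$ by (1). Conversely, suppose that $P_h=0$ for all $h$. By polarization, $K_q$ vanishes at the integer points of $H_q$, hence on $H_q$. The entries of $\mu$ have densities in $L^1\cap L^2$. So for $q\geq2$, the continuous density $s_q$ is given at every point by the convolution integral, and $s_q(0)=0$. As $f_1=0$, Lemma \ref{lem:BM} with $q_0=2$ gives $\Var Z_\lambda(\phi)\to0$.\qed

\subsection{Proofs for the nodal measure}

\subsubsection{Proof of Theorem \ref{thm:main}}

The first point is Lemma \ref{lem:tower}. For the second, assume that $Z^u$ cancels and that $M(0)=I_u(Y)>0$. We must show that $u=0$ and that $Y$ is a tower.

Let $Y'$ be a centered stationary Gaussian field independent of $Y$, such that $N=(Y'(0),\nabla Y'(0))$ takes values in $W$. Since $z\mapsto\E[\rho(z-N)]$ is the density of $X(0)+N$, formula \eqref{eq:fiber} gives $\E[M(N)]=I_u(Y+Y')$. By Theorem \ref{thm:crit},
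\begin{equation}\label{eq:inv}
I_u(Y+Y')=I_u(Y)
\end{equation}
whenever the covariance of $N$ lies in the cone of that theorem.

\medskip\noindent\emph{The level is zero.}
Taking for $Y'$ a multiple of an independent copy of $Y$, we see that
\[s\longmapsto I_u(sY)=s^{-\dim W}\int_{W_u}J(z)\rho(z/s)\,\dd z\]
is constant on $[1,\infty)$. It is analytic on $(0,\infty)$, hence constant there. If $u\neq0$, then $I_u(sY)=I_{u/s}(Y)$ tends to $0$ as $s\to0$. As $I_u(Y)>0$, we must have $u=0$.

\medskip\noindent\emph{The amplitudes are real.}
Suppose that $(\xi,a)$ is a mode of $Y$ such that the real and imaginary parts of $a$ are linearly independent. Then $|\Ree(e^{i\theta}a)|\ge c$ for all $\theta$. Let $w=(a,ia\xi^T)$. By the bound in Lemma \ref{lem:KR}, $M(\Ree(te^{i\theta}w))\to0$ as $t\to\infty$, uniformly in $\theta$. By \eqref{eq:modes} and \eqref{eq:mean}, $M(0)=0$, a contradiction.

So every amplitude is a complex multiple of a real vector. A complex subspace made of such vectors has dimension at most one, since it cannot contain $a+ib$ with $a,b$ real and independent. Hence
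\[\dd\psi(\xi)=a(\xi)a(\xi)^T\,\dd(\Tr\psi)(\xi),\]
where for almost every $\xi$ the pair $(\xi,a(\xi))$ belongs to the set $\mathcal M$ of modes of $Y$ with real non-zero amplitude. The amplitudes of $\mathcal M$ span $\R^k$, because $Y(0)$ is non-degenerate.

\medskip\noindent\emph{The field is a tower.}
Let $T$ be a wave sum on $\mathcal M$, independent of $Y$. Then $(T(0),\nabla T(0))=\sum_j\Ree((g_j'-ig_j)w_j)$, with $w_j=t_j(a_j,ia_j\xi_j^T)\in\Imm(\mu)$. So \eqref{eq:inv} applies to $Y'=tT$. By homogeneity and continuity,
\begin{equation}\label{eq:transfer}
I_0(Y)=I_0(Y+tT)=I_0(t^{-1}Y+T)\underset{t\to\infty}{\longrightarrow}I_0(T).
\end{equation}
Thus $\mathcal M$ satisfies the hypothesis of Lemma \ref{lem:rigid}. Let $A$ be the inverse of the matrix with columns $a_1,\dots,a_k$ given by that lemma. The spectral measure $A\psi A^T$ of $AY$ is diagonal, and its $j$-th entry is carried by $\pm\xi_j+\Span(\xi_1,\dots,\xi_{j-1})$. So $Y$ is a tower.\qed

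\subsubsection{Proof of Corollary \ref{cor:clt}}

If $r$ tends to zero, then $\psi$ has no atom, so $Y$ is not a tower. Moreover $Z^u$ is not almost surely zero, by Lemma \ref{lem:pos}. Theorem \ref{thm:main} gives (1).

In (2), $\Omega\in L^{q_0}$ forces $r$ to tend to zero. Lemma \ref{lem:BM} gives the convergence of the variance and the normal limit, and the limiting variance is positive by (1). When $u=0$, the response is even, so $f_1=0$.\qed

\subsubsection{Proof of Proposition \ref{prop:ex}}

We first choose the law of $(Y(0),\nabla Y(0))$. Let $\Phi(\alpha,\beta)=\E|\alpha g_1g_2-\beta g_3g_4|$. This function is symmetric, homogeneous of degree one, and smooth for $\alpha,\beta>0$. Since $\Phi(1,1)=1\ne4/\pi=\Phi(2,0)$, we can fix $\alpha,\beta>0$ such that $(A,B)=\nabla\log\Phi(\alpha,\beta)$ satisfies $A\ne B$. Then $\alpha\ne\beta$ by symmetry, and $A\alpha+B\beta=1$.

Suppose that $X(0)=(y,D)$ has independent entries, with variance $1$ for $y_1,y_2$, variance $\alpha$ for $D_{11},D_{22}$, and variance $\beta$ for $D_{12},D_{21}$. The response of $Z^0$ is invariant under a change of sign of any $y_j$, or of any row or column of $D$. So $f_2$ is diagonal. By the heat equation, the second derivative of $M$ in $D_{ij}$ is twice its derivative in the corresponding variance. This gives
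\[\frac{f_2((y,D),(y,D))}{M(0)}=-y_1^2-y_2^2+A(D_{11}^2+D_{22}^2)+B(D_{12}^2+D_{21}^2).\]
For real $a$ and $w=(a,ia\xi^T)$, we thus have
\begin{equation}\label{eq:f2}
\frac{f_2(w,\bar w)}{M(0)}=a_1^2R_1(\xi)+a_2^2R_2(\xi),\qquad R_1=A\xi_1^2+B\xi_2^2-1,\quad R_2=B\xi_1^2+A\xi_2^2-1.
\end{equation}

We now construct the field. The open set $O=\{R_1R_2<0,\ \xi_1\xi_2\ne0\}$ is invariant under the symmetry group of the square, and avoids the diagonals. At the point $(\sqrt\alpha,\sqrt\beta)$ we have $R_1=0$ and $R_2=(B-A)(\alpha-\beta)\ne0$. There, the curve $R_1=0$ crosses the circle $|\xi|^2=\alpha+\beta$ transversally, because $A\neq B$. So $|\xi|^2-\alpha-\beta$ takes both signs on $O$. Combining two bump functions with disjoint supports, we find an invariant $b\in C_c^\infty(O)$ such that
\[\int b^2|R_2|=1,\qquad\int b^2|R_2|\,|\xi|^2=\alpha+\beta.\]
Define the smooth even functions
\[a_1=b\sqrt{|R_2|},\qquad a_2=\operatorname{sign}\big(\xi_1\xi_2(\xi_1^2-\xi_2^2)\big)\,b\sqrt{|R_1|},\]
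and let $Y$ have spectral density $aa^T$. Its covariance is in the Schwartz class, and $a_1^2R_1+a_2^2R_2=0$.

Let us check that $X(0)$ has the law chosen above. The density is even, so $Y(0)$ and $\nabla Y(0)$ are independent. The product $a_1a_2$ is odd under each reflection of the square, so it is orthogonal to $1,\xi_1^2,\xi_2^2$ and $\xi_1\xi_2$. Also $\int a_j^2\xi_1\xi_2=0$. Hence all entries are independent. Let $\alpha'=\int a_1^2\xi_1^2$ and $\beta'=\int a_1^2\xi_2^2$, so that $\alpha'+\beta'=\alpha+\beta$. The function $a_1^2R_1=b^2|R_2|R_1$ is odd under the exchange of $\xi_1$ and $\xi_2$, so $A\alpha'+B\beta'=1$. As $A\ne B$, we get $(\alpha',\beta')=(\alpha,\beta)$. The same exchange gives the variances of $Y_2$ and $\nabla Y_2$.

By \eqref{eq:rank1} and \eqref{eq:f2}, the bounded continuous density of $S_2$ satisfies $s_2(0)=\frac12\int|f_2(w(\xi),\bar w(\xi))|^2\dd\xi=0$, where $w(\xi)=(a(\xi),ia(\xi)\xi^T)$. Therefore $\Var Z^{0,(2)}_\lambda(\phi)\to0$.\qed

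\subsection{Proof of Theorem \ref{thm:index}}

For a symmetric matrix $D$ of index $j$, put $J_c(D)=c_j|\det D|$. This function is continuous and positively homogeneous of degree $d$. By Sylvester's law of inertia, $J_c(\Xi D\Xi^T)=(\det\Xi)^2J_c(D)$. Lemma \ref{lem:KR}, applied with $Y=\nabla F$, shows that $Z^{c,\tau}$ is a local functional of $j^2F$, and that $Z^{c,-\infty}$ is one of $(\nabla F,\nabla^2F)$.

\subsubsection{Proof of point (1)}

Suppose that $\omega$ is carried by $\{0,\pm\xi_1,\dots,\pm\xi_d\}$. The $\xi_j$ form a basis, and in the coordinates $x_j=\xi_j\cdot v$ the field is a constant plus $\sum_jR_j\cos(x_j-\theta_j)$, with $R_j>0$. The critical points of index $j$ form $\binom dj$ translates of $2\pi\Zz^d$. The last paragraph of the proof of Lemma \ref{lem:tower} shows that $Z^{c,-\infty}$ cancels.

Conversely, assume that it cancels. Define $I^c$ as $I_0$, with $J_c$ in place of $J$. For $\xi\in\supp\omega\setminus\{0\}$, the pair $(\xi,\xi)$ is a mode of $\nabla F$. The proofs of \eqref{eq:inv} and \eqref{eq:transfer} use only the continuity and homogeneity of $J$. So $I^c(T)=I^c(\nabla F)$ for every wave sum $T$ on these modes.

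Let $\Xi$ be the matrix of a basis $\xi_1,\dots,\xi_d$ contained in $\supp\omega$. For the sum of the $d$ corresponding waves, $T(0)=\Xi g'$ and $\nabla T(0)=\Xi\diag(g_j)\Xi^T$. Therefore
\begin{equation}\label{eq:basis}
I^c(\nabla F)=(2\pi)^{-d/2}|\det\Xi|\,\bar c\,\kappa^d.
\end{equation}
As $\bar c\neq0$, all such bases have the same $|\det\Xi|$. By Cramer's rule, every $\xi_0\in\supp\omega$ is thus of the form $\Xi z$ with $z\in\{0,\pm1\}^d$. We must show that $z$ has at most one non-zero coordinate.

If not, we may assume that $z_1=z_2=1$. Consider the sum of the waves $\xi_0,\dots,\xi_d$, with $t_0=t_1=t_2=1$ and $t_j=t$ for $j\ge3$. Then
\[\det\Var T(0)=(\det\Xi)^2\,t^{2(d-2)}(3+o(1)),\qquad\nabla T(0)=\Xi\big(\diag(t_jg_j)+g_0zz^T\big)\Xi^T,\]
as $t\to\infty$. Multiply the matrix in parentheses on both sides by $\diag(1,1,t^{-1/2},\dots,t^{-1/2})$. This divides $J_c$ by $t^{d-2}$, and the resulting matrix converges in every $L^p$ to
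\[H\oplus\diag(g_3,\dots,g_d),\qquad H=\begin{pmatrix}g_1+g_0&g_0\\g_0&g_2+g_0\end{pmatrix}.\]
Here $\det H=g_1g_2+g_0g_1+g_0g_2$ is centered, and $H$ has the law of $-H$. Under the law weighted by $|\det H|$, the index of $H$ therefore equals $0,1,2$ with probabilities $\frac14,\frac12,\frac14$. By Lemma \ref{lem:gauss}(b),
\[I^c(T)\longrightarrow(2\pi)^{-d/2}|\det\Xi|\,\bar c\,\kappa^{d-2}\cdot\frac1{\sqrt3}\cdot\frac2{\sqrt3}.\]
Comparing with \eqref{eq:basis} gives $\kappa^2=2/3$, which is false.\qed

\subsubsection{Proof of point (2)}

Let $h$ be a smooth Morse function on $\T^d$ for which $0$ is not a critical value. Let $n(h)$ be the sum of the weights $c_{\mathrm{index}}$ over its critical points, restricted to those where $h>0$ if $\tau$ is finite. The vector $\nabla F(0)$ is independent of $(F(0),\nabla^2F(0))$, so \eqref{eq:M} gives
\[M(t\,j^2h)=t^d\,p_{\nabla F(0)}(t\nabla h)\ \E\left[J_c\big(\nabla^2h+t^{-1}\nabla^2F(0)\big)\one_{\{th+F(0)>\tau\}}\right].\]
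The change of variables $y=\nabla h(v)$ near each critical point shows that $\int_{\T^d}M(t\,j^2h)\to n(h)$ as $t\to+\infty$.

Assume that $Z^{c,\tau}$ cancels. If $h$ is a trigonometric polynomial, then $P_h$ is a polynomial by Theorem \ref{thm:jet}. It has a finite limit, so it is constant and equal to $P_h(0)=0$. Hence $n(h)=(2\pi)^dM(0)$. Since $n$ is locally constant in the $C^2$ topology, this holds for all $h$ as above.

For $0\le j<d$, one can modify $h$ near a regular point where $h>0$ so as to create exactly two critical points, of indices $j$ and $j+1$, with positive values. Thus $c_j+c_{j+1}=0$. If $\tau$ is finite, take $h$ with a unique global maximum, and add constants so that only this critical value changes sign. This gives $c_d=0$, hence $c=0$, which is excluded.\qed

\begin{thebibliography}{AGLS25}
\bibitem[AGLS25]{AGLS25} M. Ancona, L. Gass, T. Letendre and M. Stecconi. Zeros and critical points of Gaussian fields: cumulants asymptotics and limit theorems. arXiv:2501.10226.
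\bibitem[AL23]{AL23} M. Ancona and T. Letendre. Multijet bundles and application to the finiteness of moments for zeros of Gaussian fields. arXiv:2307.10659.
\bibitem[Arc94]{Arc94} M. A. Arcones. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.} 22 (1994).
\bibitem[AAL23]{AAL23} D. Armentano, J.-M. Aza\"is and J. R. Le\'on. On a general Kac--Rice formula for the measure of a level set. \emph{Ann. Appl. Probab.}, arXiv:2304.07424.
\bibitem[ADD24]{ADD24} J.-M. Aza\"is, F. Dalmao and C. Delmas. Multivariable CLT for critical points. arXiv:2401.09117.
\bibitem[BMM22]{BMM22} D. Beliaev, M. McAuley and S. Muirhead. Fluctuations of the number of excursion sets of planar Gaussian fields. \emph{Probab. Math. Phys.} 3 (2022).
\bibitem[BM83]{BM83} P. Breuer and P. Major. Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13 (1983).
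\bibitem[EL16]{EL16} A. Estrade and J. R. Le\'on. A central limit theorem for the Euler characteristic of a Gaussian excursion set. \emph{Ann. Probab.} 44 (2016).
\bibitem[Gas25]{Gas25} L. Gass. Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points. arXiv:2501.07356.
\bibitem[GS24]{GS24} L. Gass and M. Stecconi. The number of critical points of a Gaussian field: finiteness of moments. \emph{Probab. Theory Related Fields} (2024).
\bibitem[KL01]{KL01} M. Kratz and J. R. Le\'on. Central limit theorems for level functionals of stationary Gaussian processes and fields. \emph{J. Theoret. Probab.} 14 (2001).
\bibitem[Lac22]{Lac22} R. Lachi\`eze-Rey. Variance linearity for real Gaussian zeros. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 58 (2022), 2114--2128.
\bibitem[Lac25]{Lac25} R. Lachi\`eze-Rey. Hyperuniform random measures, transport and rigidity. arXiv:2510.18392.
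\bibitem[Nic17]{Nic17} L. I. Nicolaescu. A CLT concerning critical points of random functions on a Euclidean space. \emph{Stochastic Process. Appl.} 127 (2017).
\bibitem[NP12]{NP12} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
\bibitem[ZST15]{ZST15} G. Zhang, F. H. Stillinger and S. Torquato. Ground states of stealthy hyperuniform potentials. II. Stacked-slider phases. \emph{Phys. Rev. E} 92 (2015).
\end{thebibliography}

\end{document}
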